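\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{mainCorollary}[mainTheorem]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\uDT}{\widehat{\mathsf{DT}}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ob}{ob}
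\DeclareMathOperator{\Par}{par}

\begin{document}

\title[Unweighted DT theory and the Igusa cusp form]{Unweighted Donaldson-Thomas theory of isotrivial Abelian fibrations and the Igusa cusp form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hilbert schemes of curves in section classes on Calabi-Yau threefolds which resolve a torus quotient and are fibred by Abelian surfaces. We prove that in every such class the Behrend function may be replaced by an explicit sign when computing the Donaldson-Thomas invariant. For $K3\times E$ with the $K3$ surface of Kummer type, and for isotrivial Schoen threefolds, this determines the topological Euler characteristics of all these Hilbert schemes: they are the Fourier coefficients of the reciprocal of the Igusa cusp form. As an application, we show that the sign rule proposed by Leigh for the generic banana threefold is false.
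\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weighted and Unweighted Invariants}

Let $X$ be a smooth complex projective threefold with trivial canonical bundle. Write $\Hilb^{\beta,n}(X)$ for the Hilbert scheme of curves $Z\subset X$ with $[Z]=\beta$ and $\chi(\O_Z)=n$. Behrend \cite{Beh} showed that the Donaldson-Thomas invariant of this scheme is its Euler characteristic weighted by a constructible function $\nu$. The ordinary Euler characteristic is called the \emph{unweighted} invariant.

The two are computed by different means. Weighted invariants can be found by deforming and degenerating $X$. Unweighted invariants are usually found by stratifying the Hilbert scheme, as in the method of Bryan and Kool \cite{BK}. That method needs a list of all curves in the class, so it stops working once the curves can have arbitrary singularities and multiplicities.

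For threefolds fibred by Abelian surfaces this happens already in \emph{section classes}, the classes of degree one over the base. Bryan \cite{BrK3} computed the unweighted invariants of $K3\times E$ for $K3$ classes of genus $0$ and $1$. Leigh \cite{Le} treated section classes on the banana threefold of \cite{BrBan} with fibre part $(0,d_2,d_3)$ or $(1,1,d_3)$. He suggested that the weighted series is obtained from the unweighted one by changing the signs of the variables. He also isolated the two missing steps: an invariance property of $\nu$, and a calculation of tangent spaces \cite[\S1.4]{Le}.

We carry out both steps for isotrivial fibrations, in all section classes at once.

\subsection{Donaldson-Thomas Theory of Quotient Fibrations}\label{intro_results}

\begin{definition}
Let $A$ be an Abelian surface and $C$ a smooth curve of genus one. Let $\Gamma$ be a finite group which acts on $A$ by group automorphisms and acts faithfully on $C$ with $C/\Gamma\cong\P^1$. Suppose the diagonal action preserves a non-zero holomorphic $3$-form $\Omega$. A \emph{quotient fibration} is a projective crepant resolution
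\[
X\longrightarrow (A\times C)/\Gamma
\]
together with its projection $\pr:X\to\P^1$.
\end{definition}

There are three main examples. In each, $E$, $E_1$ and $E_2$ denote elliptic curves.
\begin{enumerate}[label=\arabic*)]
\item Take $A=E_1\times E_2$ and $\Gamma=\mu_k$ with $k\in\{2,3,4,6\}$, acting trivially on $E_2$. Then $X=S_1\times E_2$, where $S_1$ is the elliptic $K3$ surface resolving $(E_1\times C)/\mu_k$. For $k=2$ it is a Kummer surface. We put $S_2=E_2\times\P^1$.
\item Take $A=E_1\times E_2$ and $\Gamma=(\Z/2)^2$, generated by $(-z_1,z_2,-s)$ and $(z_1,-z_2,\eta-s)$ with $\eta\in C$ of order two. Then $X=S_1\times_{\P^1}S_2$, where each $S_i$ is a rational elliptic surface with two fibres of type $I_0^*$. This is a Schoen threefold \cite{Sch}, and it is simply connected.
\item Take $A=E\times E$ and $C=E$ with $j(E)=0$, and let $\Gamma=\mu_3$ act by scalars. Then $X$ is the isotrivial counterpart of the banana threefold. It is a Calabi-Yau model of $S\times_{\P^1}S$, where $S$ is the rational elliptic surface with three fibres of type $IV$.
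\end{enumerate}

Let $H$ be the identity component of $A^\Gamma$. It is $E_2$ in the first example and trivial in the other two. For a section class $\beta$ it acts freely on the Hilbert scheme, and we set
\[
\DT_{\beta,n}(X):=e\big(\Hilb^{\beta,n}(X)/H,\ \nu\big),\qquad
\uDT_{\beta,n}(X):=e\big(\Hilb^{\beta,n}(X)/H\big),
\]
where $\nu$ is the Behrend function of the quotient. For $K3\times E$ these are the reduced invariants of \cite{BrK3}.

For an integral curve $\Theta$ in a fibre of $\pr$, choose a component $D$ of the fibre containing it and put
\[
\varepsilon(\Theta):=D\cdot\Theta \bmod 2.
\]
This does not depend on $D$ (see section \ref{local_models}). We extend $\varepsilon$ additively to $1$-cycles, giving sections the value $0$. It is then a constructible function on the Hilbert scheme.

\begin{mainTheorem}\label{thmA}
Let $X$ be a quotient fibration. For every section class $\beta$ and every $n\in\Z$,
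\[
\DT_{\beta,n}(X)=(-1)^{n-1}\,e\big(\Hilb^{\beta,n}(X)/H,\ (-1)^{\varepsilon}\big).
\]
In examples 1) and 2) this gives $\DT_{\beta,n}=(-1)^{n-1}\,\uDT_{\beta,n}$. In example 3) it gives $\DT_{\beta,n}=(-1)^{n+\Pi\cdot\beta}\,\uDT_{\beta,n}$, where $\Pi$ is the sum of the $27$ exceptional planes.
\end{mainTheorem}

In the first two examples we evaluate the invariants. Define $c(m)$ by the elliptic genus $\sum c(4i-l^2)q^ip^l$ of a $K3$ surface. Thus $c(m)=0$ for $m<-1$, and
\[
c(-1)=2,\qquad c(0)=20,\qquad c(3)=-128,\qquad c(4)=216.
\]
The Igusa cusp form is
\[
\chi_{10}=p\,q_1q_2\prod_{i,j\ge0}\prod_{l}\big(1-p^lq_1^iq_2^j\big)^{c(4ij-l^2)},
\]
where $l$ runs over $\Z$, except that $l<0$ when $i=j=0$. Define integers $a(n,h_1,h_2)$ by the expansion
\[
\frac{q_1q_2}{\chi_{10}}=\sum a(n,h_1,h_2)\,p^nq_1^{h_1}q_2^{h_2}\ \in\ \Z(\!(p)\!)[\![q_1,q_2]\!].
\]
They are zero if $h_1<0$ or $h_2<0$.

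\begin{mainTheorem}\label{thmB}
Let $X=S_1\times_{\P^1}S_2$ be as in example 1) or 2). Let $\beta_i\in H_2(S_i,\Z)$ be algebraic classes of degree one over $\P^1$, with arithmetic genera
\[
h_i=1+\tfrac12\big(\beta_i^2+K_{S_i}\cdot\beta_i\big).
\]
Let $\Hilb^{\beta_1,\beta_2,n}(X)$ parametrise the subschemes $Z$ with $\chi(\O_Z)=n$ whose class projects to $\beta_1$ and $\beta_2$. Then
\[
e\big(\Hilb^{\beta_1,\beta_2,n}(X)/H\big)=a(n,h_1,h_2).
\]
\end{mainTheorem}

In particular, every coefficient $a(n,h_1,h_2)$ is the topological Euler characteristic of a Hilbert scheme of curves on one fixed simply connected Calabi-Yau threefold.

The sign rule does not extend to all Abelian fibrations. Let $X_{\mathsf{ban}}=\mathrm{Bl}_\Delta(S\times_{\P^1}S)$ be the banana threefold of a generic rational elliptic surface $S$. Following \cite{Le}, write $\sigma+(d_1,d_2,d_3)$ for the sum of the zero section and $d_1C_1+d_2C_2+d_3C_3$. Here the $C_i$ are the banana curves, and $C_3$ is the one contracted by the blow-up. The rule proposed in \cite[\S1.4]{Le} says that in this class the two invariants differ by the sign $(-1)^{n+1+d_1+d_2+d_3}$.

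\begin{mainCorollary}\label{corC}
This rule is false. There are integers $d$ and $n$ with
\[
\DT_{\sigma+(1,1,d),n}(X_{\mathsf{ban}})\neq(-1)^{n+1+d}\,\uDT_{\sigma+(1,1,d),n}(X_{\mathsf{ban}}).
\]
\end{mainCorollary}

\subsection{Earlier Work}

The weighted invariants of $K3\times E$ in primitive classes are given by the Igusa cusp form conjecture of Oberdieck and Pandharipande \cite{OPa}. It was proved by Oberdieck, Pixton and Shen \cite{OPi,OS}, and we use it as an input. The appearance of $\chi_{10}$ in the weighted theory of the Schoen threefold is also known; see \cite[\S1.4]{Le}. What is new in theorem \ref{thmB} is that it computes ordinary Euler characteristics.

Pietromonaco \cite{Pi} recently determined the genus zero invariants of $X_{\mathsf{ban}}$ in section classes, and found them compatible with the calculations of \cite{Le}. The discrepancy in corollary \ref{corC} appears in the genus one term.

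Our proof uses $\C^*$-actions which scale $\Omega$ with weight one, rather than actions which preserve $\Omega$ as in \cite{BF}. Actions of weight one were studied by Jiang and Thomas on shifted cotangent bundles \cite{JT}, and by Maulik and Thomas on $K3\times\C$ \cite{MT}. Local monodromy is applied to the Behrend function of Hilbert schemes of points in \cite{Ji}. The idea of finding the parity of a tangent space from equivariant Serre duality comes from \cite{MNOP}; see also \cite{RS}.

\subsection{Notation}

From now on $X$ is a quotient fibration and $\sigma$ is its zero section. For a variety $V$ and an Artinian local $\C$-algebra $R$ we write $V_R=V\times\Spec R$. For equivariant sheaves, $\chi(M,N)$ is the character of $\sum(-1)^i\Ext^i(M,N)$.

\subsection{Future}

We do not compute the rank four partition function of $X_{\mathsf{ban}}$, which is the goal set in \cite{Le}. Nor do we compute its unweighted invariants in all section classes. Corollary \ref{corC} shows that the latter will not follow from the weighted invariants by the proposed change of variables. Remark \ref{CM_remark} suggests that the fibres with complex multiplication are responsible.

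\section{Overview of the Computation}

\subsection{Overview of the Method}

The threefold $X$ has no $\C^*$-action. However, a neighbourhood of each fibre embeds in a threefold which has one. We proceed as follows.
\begin{enumerate}[label=\arabic*)]
\item The horizontal component of a curve in a section class is rigid to all orders, up to $H$. So each germ of $\Hilb^{\beta,n}(X)/H$ is a product of germs of Quot schemes, one for each fibre. This is section \ref{param_section}.
\item At a fixed point, each factor is the critical locus of a function of weight $\pm1$. The Behrend function there is therefore a sign. This is section \ref{potential_section}.
\item The sign depends only on $n$ and the $1$-cycle. This is section \ref{parity_section}.
\item Integrating gives theorem \ref{thmA}, and comparing the local factors of examples 1) and 2) gives theorem \ref{thmB}. This is section \ref{calc_section}.
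\end{enumerate}
The fixed loci are singular and contain arbitrary curves in $A$. We never need to describe them.

\subsection{Review of the Behrend Function}\label{review}

We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The value $\nu_M(x)$ depends only on the completed local ring of $M$ at $x$. It is multiplicative on products, and equals $(-1)^d$ at a smooth point of dimension $d$. This follows from \cite{Beh} and Artin approximation.
\item\label{F2} Suppose the analytic germ $(M,x)$ is the critical locus of $f:(\C^d,0)\to(\C,0)$, with Milnor fibre $\mathrm{MF}_f$. Then $\nu_M(x)=(-1)^d(1-e(\mathrm{MF}_f))$; see \cite{Beh} and \cite[\S4]{JS}.
\item\label{F3} At a critical point of a non-zero holomorphic function, isolated or not, the Lefschetz number of the monodromy is zero \cite{AC}.
\item\label{F4} If $\C^*$ acts on $M$ and $\mu$ is an invariant constructible function, then $e(M,\mu)=e(M^{\C^*},\mu)$.
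\end{enumerate}

We also need the local structure of moduli of sheaves. Let $I$ be a simple sheaf on $X$ and put $V=\Ext^1_X(I,I)$. Embed the deformation germ of $I$ in $(V,0)$, inducing the identity on tangent spaces. Let $J$ be its ideal and $\m$ the maximal ideal of $\O_{V,0}$. There is a canonical obstruction map $\ob:(J/\m J)^*\to\Ext^2_X(I,I)$.

\begin{theorem}[\cite{PTVV,BBJ}]\label{darboux}
There is a holomorphic function $F\in\m^3$ whose partial derivatives generate $J$ and which satisfies
\begin{equation}\label{darboux_eq}
\ell(\partial_vF)=\int_X\Tr\big(v\circ\ob(\ell)\big)\wedge\Omega
\qquad\text{for all } v\in V,\ \ell\in(J/\m J)^*.
\end{equation}
\end{theorem}

Indeed, by \cite{PTVV} the derived moduli space has a $(-1)$-shifted symplectic form which induces Serre duality. By \cite{BBJ} it is locally symplectomorphic to a derived critical locus on a chart of dimension $\dim V$. On a critical locus the obstruction is $dF$, which gives (\ref{darboux_eq}) after rescaling $F$. The choice of embedding does not matter. Two embeddings differ by a coordinate change tangent to the identity, and this alters $\partial_vF$ by an element of $\m J$.

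\section{Parametrising Subschemes in Section Classes}\label{param_section}

\subsection{Local Models for the Fibres}\label{local_models}

Fix $b\in\P^1$ and a point of $C$ above it, with stabiliser $\mu_k$. Let $s$ be a flat coordinate on $C$ centred at this point, and put $t=s^k$. In suitable linear coordinates on $A$, an element $\zeta\in\mu_k$ acts by
\[
(z_1,z_2,s)\longmapsto(\zeta^{a_1}z_1,\ \zeta^{a_2}z_2,\ \zeta s),\qquad 0\le a_j<k,
\]
and $\Omega=dz_1\wedge dz_2\wedge ds$. Invariance of $\Omega$ says that $k$ divides $a_1+a_2+1$. Hence
\begin{equation}\label{age}
a_1+a_2=k-1.
\end{equation}

\begin{lemma}\label{model_lemma}
There is a projective crepant resolution $Y_b\to(A\times\A^1)/\mu_k$ such that:
\begin{enumerate}[label=\arabic*)]
\item $X$ and $Y_b$ are isomorphic over a small disc about $t=0$, compatibly with $\Omega$ and with the zero sections.
\item The action $s\mapsto\lambda s$ of $\C^*$ lifts to $Y_b$.
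\item The reduced fibre over $t=0$ is a normal crossings divisor with smooth components.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $(A\times C)/\Gamma$ is $\mathbb{Q}$-factorial. So $X$ has a relatively ample divisor $-\sum e_iD_i$ with the $D_i$ exceptional. Then $X=\mathrm{Proj}\bigoplus_m\mathcal{I}_m$, where $\mathcal{I}_m$ is the ideal of functions vanishing to order at least $me_i$ along each $D_i$.

Crepant divisors over a cyclic quotient singularity are toric. So the $\mathcal{I}_m$ are locally monomial in $z_1,z_2,s$. Near the fibre over $b$ they are cosupported on $s=0$. They therefore define $\C^*$-invariant ideals on $(A\times\A^1)/\mu_k$, and we let $Y_b$ be the corresponding $\mathrm{Proj}$. This gives 1) and 2).

The resolution is locally toric and $t$ is a monomial, so the fibre has normal crossings. The image of a component in $A/\mu_k$ is a point, the whole surface, or the image of a smooth curve fixed by a subgroup of $\mu_k$. Each of these is locally irreducible. Distinct local divisors over the same curve have distinct orders of vanishing of $t$. So each component is locally a single toric divisor, and is smooth.
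\end{proof}

Suppose a curve $\Theta$ lies in two components $D$ and $D'$. By 3) it is smooth and $D\cdot\Theta+D'\cdot\Theta=2g(\Theta)-2$. Thus $\varepsilon$ is well defined. The connected group $H$ preserves the ideals $\mathcal{I}_m$, so it acts on $X$ and on $Y_b$.

\subsection{Rigidity of the Horizontal Component}

Sections of $\pr$ correspond to $\Gamma$-equivariant maps $C\to A$. A subscheme $Z$ in a section class agrees with a unique section outside finitely many fibres. We call this section its \emph{horizontal component}.

In the next lemma, $(\mathcal{X},U)$ is either $(X,C)$ or $(Y_b,\A^1)$. Let $Z\subset\mathcal{X}$ agree with $\sigma$ outside finitely many fibres, and let $\mathcal{Z}\subset\mathcal{X}_R$ be a flat deformation of $Z$. Away from those fibres $\mathcal{Z}$ is still a section. So it defines an equivariant map $\varphi:U^\circ_R\to A$, for a dense open subset $U^\circ\subset U$ on which the group acts freely.

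\begin{lemma}\label{rigid_lemma}
The map $\varphi$ extends to $U_R$.
\end{lemma}

\begin{proof}
Resolve the rational map $A\times U\dashrightarrow\mathcal{X}$. This gives a smooth variety $W$, a morphism $h:W\to\mathcal{X}$, and a projective morphism $g:W\to A\times U$ which is an isomorphism over $U^\circ$.

The sheaf $\O_{\mathcal{Z}}$ is a perfect complex, because it is flat over $R$ and $\mathcal{X}$ is smooth. So $K=Rg_*Lh^*\O_{\mathcal{Z}}$ is perfect on $A\times U_R$. Over $U_R^\circ$ it is the structure sheaf of the graph of $\varphi$.

Apply the Fourier-Mukai transform along $A$ to $K$ and take the determinant. The result is a line bundle on $\widehat{A}\times U_R$, and so gives a morphism $U_R\to\Pic(\widehat{A})$. Over $U^\circ_R$ this is the map $\varphi$ to $\Pic^0(\widehat{A})=A$. Since $U$ is connected, all of $U_R$ maps to $A$.
\end{proof}

\subsection{Decomposition into Quot Schemes}

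Let $Q_b$ be the Quot scheme of quotients $I_\sigma\twoheadrightarrow G$ on $Y_b$ such that $G$ has proper support of dimension at most one. The zero section is invariant, so $\C^*$ acts on $Q_b$. Let $Q_b^0\subset Q_b$ be the invariant closed subset where $G$ is supported set-theoretically on $t=0$.

If $Z\subset X$ has horizontal component $\sigma$, then
\[
I_\sigma/I_Z=\bigoplus_b G_b,
\]
where $G_b$ is supported on the fibre over $b$ and the sum is finite. By lemma \ref{model_lemma} we may regard $G_b$ as a point of $Q^0_b$. Every finite collection of such points arises from exactly one $Z$.

\begin{lemma}\label{product_lemma}
There is an isomorphism of analytic germs
\[
\big(\Hilb(X),Z\big)\cong(H,0)\times\prod_b(Q_b,G_b).
\]
In particular, the Behrend function of $\Hilb(X)/H$ at $Z$ equals $\prod_b\nu_{Q_b}(G_b)$.
\end{lemma}

\begin{proof}
Given small deformations of the $G_b$, transfer them to $X$, take the kernel of the map from $I_\sigma$ to their sum, and translate by $H$. This defines a holomorphic map from the right side to the left. It is enough to show that it is bijective on $R$-points.

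Let $\mathcal{Z}$ be a deformation of $Z$ over $R$, and let $\varphi:C_R\to A$ be the map of lemma \ref{rigid_lemma}. Its set-theoretic image is $0$, so it factors through an affine open subset of $A$. As $C$ is proper, $\varphi$ is a constant in $A(R)$. This constant is $\Gamma$-invariant, so it lies in $H(R)$.

Thus exactly one translate of $\mathcal{Z}$ agrees with $\sigma_R$ outside finitely many fibres. Replace $\mathcal{Z}$ by this translate. It contains $\sigma_R$, because $\sigma_R$ has no embedded points. The kernel of $\O_{\mathcal{Z}}\to\O_{\sigma_R}$ is then an $R$-flat quotient of $I_\sigma\otimes R$. It splits uniquely, by support, into deformations of the $G_b$.

The last statement follows from \ref{F1}.
\end{proof}

\section{Techniques for Calculating the Behrend Function}

In this section we fix $b$ and write $Y=Y_b$ and $Q=Q_b$. We also fix a $\C^*$-invariant point of $Q^0_b$, given by an equivariant exact sequence
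\[
0\longrightarrow I\longrightarrow I_\sigma\longrightarrow G\longrightarrow0.
\]
Let $\xi\in\Ext^1(G,I)$ be its extension class, and let $T=\Hom(I,G)$ be the tangent space of $Q$ at this point. We write $Z$ for the subscheme defined by $I$. The same letters denote the corresponding objects on $X$.

\subsection{A Potential of Weight One}\label{potential_section}

\begin{lemma}\label{behrend_lemma}
We have $\nu_Q(G)=(-1)^{\dim T}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the circle action.}
The moduli space of rank one torsion-free sheaves on $X$ is the product of the Hilbert scheme and the Picard scheme \cite[Thm.~2.7]{PT}. By lemma \ref{product_lemma}, the deformation germ of $I$ on $X$ and its tangent space are
\[
\mathcal{D}=(Q,G)\times(H,0)\times(\Pic^0X,0),\qquad V=T\oplus\Lie H\oplus H^1(\O_X).
\]
Let $S^1\subset\C^*$ act on $\mathcal{D}$ through the first factor. Choose an equivariant embedding of $(Q,G)$ in $T$, and hence of $\mathcal{D}$ in $V$. Its ideal $J$ is $S^1$-invariant and is generated by the ideal of $(Q,G)$. Let $F$ be the function of theorem \ref{darboux}. It is defined using all of $X$, so it need not be homogeneous.

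\emph{Step 2: the pairing (\ref{darboux_eq}) is homogeneous.}
The Quot scheme has a canonical obstruction map
\[
\ob_Q:(J/\m J)^*\longrightarrow\Ext^1_Y(I,G).
\]
Being canonical, it is equivariant. The obstruction to deforming the kernel $I$ is the image of the obstruction to deforming the quotient. That is, $\ob(\ell)=\pm\,\xi\circ\ob_Q(\ell)$. Cyclicity of the trace now gives
\begin{equation}\label{local_pairing}
\ell(\partial_vF)=\pm\int\Tr\Big(G\xrightarrow{\ \xi\ }I[1]\xrightarrow{\ v\ }I[2]\xrightarrow{\ \ob_Q(\ell)\ }G[3]\Big)\wedge\Omega.
\end{equation}
The sheaf $G$ is supported on one fibre. So the right side depends only on the restriction of $v$ to a neighbourhood of that fibre.

This restriction agrees with the restriction of a class $v_Y\in\Ext^1_Y(I,I)$, defined as follows.
\begin{enumerate}[label=\arabic*)]
\item For $v\in T$, take $\xi\circ v$.
\item For $v\in\Lie H$, take the deformation of $I$ induced by the action of $H$ on $Y$.
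\item For $v\in H^1(\O_X)=H^1(\O_A)^\Gamma$, take the corresponding class in $H^1(\O_Y)$, multiplied by $\mathrm{id}_I$.
\end{enumerate}
The classes in 2) and 3) are $\C^*$-invariant, so $v\mapsto v_Y$ is equivariant. We may therefore evaluate (\ref{local_pairing}) on $Y$, where every ingredient is equivariant and $\Omega$ has weight one. It follows that the map
\[
V\longrightarrow J/\m J,\qquad v\longmapsto\partial_vF
\]
shifts weights by a fixed number $w$. It is $1$ or $-1$, depending on conventions.

\emph{Step 3: a homogeneous potential.}
Let $f\in\m^3$ be the component of $F$ of weight $w$. It is obtained by averaging over $S^1$, so it converges. Let $v\in V$ be a weight vector. Then $\partial_vf$ is a homogeneous component of $\partial_vF$, and so it lies in $J$. By step 2, all other components of $\partial_vF$ vanish in $J/\m J$. Hence
\[
\partial_vf\equiv\partial_vF\pmod{\m J}.
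\]
By Nakayama's lemma the partial derivatives of $f$ generate $J$. So $\mathcal{D}$ is the critical locus of $f$.

\emph{Step 4: the Milnor fibre.}
If $f=0$, then $\mathrm{MF}_f$ is empty. Otherwise, form the Milnor fibration in an $S^1$-invariant ball. Since $w=\pm1$, the circle acts simply transitively on the base of this fibration. So the fibration is trivial and its monodromy is the identity. By \ref{F3} we have $e(\mathrm{MF}_f)=0$.

In both cases \ref{F2} shows that the Behrend function of $\mathcal{D}$ at its base point is $(-1)^{\dim V}$. Removing the two smooth factors by \ref{F1} gives the result.
\end{proof}

\subsection{The Parity of the Tangent Space}\label{parity_section}

Let $\kappa$ be the character of $\C^*$ on the function $s$, and put $\tau=\kappa^{-1}$. Then $\omega_Y\cong\O_Y\otimes\kappa$. For $u\in\Z[\tau^{\pm1}]$ write $u^*(\tau)=u(\tau^{-1})$. If $M$ or $N$ has proper support, Serre duality gives
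\begin{equation}\label{serre}
\chi(M,N)=-\tau\,\chi(N,M)^*.
\end{equation}
As $Y$ is not compact, we first need to compute the tangent character.

\begin{lemma}\label{character_lemma}
In $\Z[\tau^{\pm1}]$ we have
\[
T-\tau T^*=\chi(I_\sigma,G)+\chi(G,I_\sigma)-\chi(G,G).
\]
\end{lemma}

\begin{proof}
Let $K=R\Hom_Y(I,I)_0$ be the trace-free part, with cohomology modules $K^i$. The map $t:Y\to\A^1$ is projective, so the $K^i$ are finitely generated graded $\C[t]$-modules. They vanish for $i\le0$.

We first identify $K^1$. There is an exact sequence
\[
0\to\mathcal{H}om(I,\O_Z)\to\mathcal{E}xt^1(I,I)\to\mathcal{E}xt^1(I,\O_Y).
\]
The last map is the obstruction to lifting the inclusion $I\subset\O_Y$ along a first order deformation of $I$. By the Hilbert-Burch theorem it vanishes at the generic point of each curve in $Z$. Its target is pure of dimension one, so it vanishes everywhere. Hence $K^1=\Hom(I,\O_Z)$.

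The $t$-torsion subsheaf of $\O_Z$ is $G$, so the torsion submodule of $K^1$ is $T$. The quotient $\Lambda=K^1/T$ is free. After inverting $t$ it is the module of normal fields to $\sigma$, so it has rank two.

Grothendieck duality for $t:Y\to\A^1$ gives
\[
K\otimes\kappa\,[2]\cong R\Hom_{\C[t]}\big(K,\ \C[t]\,dt\big).
\]
Taking cohomology, we find
\[
K^i=0\ \ (i\ge3),\qquad K^2\cong\tau T^*,\qquad\Lambda\otimes\kappa\cong\Hom_{\C[t]}\big(\Lambda,\C[t]\,dt\big).
\]
Since $dt$ has character $\kappa^k$, the last isomorphism shows that $\det\Lambda$ has a generator of character $\kappa^{k-1}$.

An element of $K^1$ is a first order deformation of $Z$. By lemma \ref{rigid_lemma}, the induced normal field to $\sigma$ is regular in $s$. So $\Lambda$ is contained in
\[
\Lambda_0:=\big(\Lie A\otimes\C[s]\big)^{\mu_k}=\C[t]\,s^{a_1}\partial_{z_1}\oplus\C[t]\,s^{a_2}\partial_{z_2}.
\]
By (\ref{age}), $\det\Lambda_0$ also has a generator of character $\kappa^{k-1}$. Therefore $\Lambda=\Lambda_0$, and the character of $K$ is
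\[
-T-\Lambda_0+\tau T^*.
\]

The same argument applies to $I_\sigma$, with $G=0$. Subtracting the two results gives
\[
\chi(I,I)-\chi(I_\sigma,I_\sigma)=-T+\tau T^*.
\]
Now substitute $[I]=[I_\sigma]-[G]$.
\end{proof}

\begin{lemma}\label{parity_lemma}
We have $\dim T\equiv\chi(G)+\varepsilon(G)\pmod 2$.
\end{lemma}

\begin{proof}
For $u=\sum u_j\tau^j$ define $\Par(u)=\sum_{j\le0}u_j \bmod 2$. Then
\begin{equation}\label{par}
\Par(u-\tau u^*)\equiv u(1)\pmod2.
\end{equation}
By Riemann-Roch, the Euler pairing of two sheaves of dimension at most one on a threefold is zero. In particular, $\chi(I_\sigma,G)$ takes the value $\chi(G)$ at $\tau=1$. Applying (\ref{serre}) and (\ref{par}) to lemma \ref{character_lemma} gives
\[
\dim T\equiv\chi(G)+\Par\chi(G,G).
\]

It remains to show that $\Par\chi(G,G)=\varepsilon(G)$. Both sides are additive in equivariant exact sequences $0\to G'\to G\to G''\to0$. For the left side, the cross terms are $u-\tau u^*$ with $u=\chi(G',G'')$, and $u(1)=0$.

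Now $G$ is killed by a product of ideals of components of the fibre. After filtering $G$ we may therefore assume that $G=i_*M$, where $i:D\to Y$ is one component. The surface $D$ is smooth, with normal bundle $\omega_D\otimes\tau$. So
\[
\chi(G,G)=\chi_D(M,M)-\chi_D(M,M\otimes\omega_D\otimes\tau)=u-\tau u^*,\qquad u=\chi_D(M,M).
\]
Finally, Riemann-Roch and adjunction give
\[
u(1)=-c_1(M)^2\equiv K_D\cdot c_1(M)=D\cdot[G]\pmod 2.\qedhere
\]
\end{proof}

\section{Calculating the Partition Functions}\label{calc_section}

\subsection{Calculation of the Signs}

We prove theorem \ref{thmA}. By lemmas \ref{behrend_lemma} and \ref{parity_lemma}, the functions $\nu_{Q_b}$ and $(-1)^{\chi+\varepsilon}$ agree at the fixed points of $Q^0_b$. Both are $\C^*$-invariant. So \ref{F4} gives
\begin{equation}\label{local_sign}
e\big(N,\nu_{Q_b}\big)=e\big(N,(-1)^{\chi+\varepsilon}\big)
\end{equation}
for every invariant constructible subset $N\subset Q^0_b$.

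Sections of bounded degree form finitely many $H$-orbits. We may therefore fix the horizontal component, which gives a slice for the action of $H$. Translation by this section is an automorphism of $(A\times C)/\Gamma$. Composing the resolution with its inverse, we may assume that the section is $\sigma$.

Consider the constructible map sending $Z$ to the finite set $\{b:G_b\neq0\}$. Each of its fibres is a finite disjoint union of products $\prod_bN_b$. Here $N_b\subset Q_b^0$ is defined by fixing the homology class and holomorphic Euler characteristic of $G_b$, so it is invariant.

On such a product the Behrend function is $\prod_b\nu_{Q_b}$, by lemma \ref{product_lemma}. Also
\[
\sum_b\chi(G_b)=n-1\qquad\text{and}\qquad\sum_b\varepsilon(G_b)=\varepsilon(Z).
\]
By (\ref{local_sign}), the functions $\nu$ and $(-1)^{n-1+\varepsilon}$ have the same integral over each fibre. This proves the general formula.

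In examples 1) and 2), each component $D$ of a fibre is an Abelian surface or the product of $\P^1$ with an elliptic curve. So $D|_D=K_D$ is divisible by $2$, and $\varepsilon=0$.

In example 3), each of the three singular fibres is $3D_0+\sum_{i=1}^9P_i$, with the $P_i$ disjoint planes. Hence $\varepsilon(\Theta)\equiv\Pi\cdot\Theta$ for every vertical curve $\Theta$. A section has intersection number $3$ with $\Pi$. So $\varepsilon\equiv\Pi\cdot\beta-3$, which completes the proof. \qed

\subsection{Calculation for $K3\times E$}\label{K3_section}

We use the Igusa cusp form theorem in the following form. The comparison with the weighted Euler characteristic of the quotient is due to Oberdieck \cite{Ob}.

\begin{theorem}[\cite{OPa,Ob,OS,OPi}]\label{igusa}
Let $S$ be a projective $K3$ surface and $E$ an elliptic curve. Let $\beta$ be a primitive effective class on $S$ with $\beta^2=2h-2$. Then
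\[
\DT_{\beta+d[E],n}(S\times E)=(-1)^{n-1}a(n,h,d).
\]
\end{theorem}

In example 1), the class $\beta_1$ has degree one over $\P^1$, so it is primitive. If it is not effective, then $h_1<0$ by Riemann-Roch and both sides of theorem \ref{thmB} vanish. The class $\beta_2=[\P^1]+d[E_2]$ has arithmetic genus $d$. So theorems \ref{thmA} and \ref{igusa} prove theorem \ref{thmB} in this case.

\subsection{Calculation for the Schoen Threefold}

Let $S_i$ be a Kummer or rational elliptic surface as in example 1) with $k=2$, or example 2). Write $\sigma_i$ for its zero section and $f_i$ for its fibre class.

A class of degree one over $\P^1$ differs from the class of a unique section by a vertical class. That section is the horizontal component of every curve in the class. Translation by a section is an automorphism of $S_i$ and of $X$, and it preserves arithmetic genera. So we may assume
\[
\beta_i=\sigma_i+d_if_i+r_i.
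\]
Here $r_i$ lies in the span of the fibre components not meeting $\sigma_i$. This span is a sum of negative definite $D_4$ lattices, one for each singular fibre. Adjunction gives
\begin{equation}\label{genus}
h_i=d_i+\tfrac12r_i^2.
\end{equation}

We record a vertical sheaf $G$ by the monomial $p^{\chi(G)}q_1^{d_1}q_2^{d_2}x^r$, using separate variables $x=x_b$ for the singular fibres. Our series have coefficients in $\mathbb{Q}(\!(p)\!)$ and are completed along the monoid of effective vertical classes. Put
\[
\theta(x,q)=\sum_{r\in D_4}x^rq^{-r^2/2}.
\]
This is a unit with constant term $1$.

Three local models occur. Let $L_0$, $L_1(x)$ and $L_2(x)$ be the generating series of the Euler characteristics of $Q^0_b$ in the following cases:
\begin{enumerate}[label=\arabic*)]
\item $L_0$, when the stabiliser is trivial.
\item $L_i(x)$, when the stabiliser is $\mu_2$, acting by $-1$ on $E_i$ and trivially on the other factor.
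\end{enumerate}
The part of each in curve class zero lies in $1+p\Z[\![p]\!]$.

A subscheme with horizontal component $\sigma$ is a finite subset of $\P^1$ with a non-zero point of $Q_b^0$ chosen for each $b$ in the subset. So by \cite[Lemma 32]{BK}, its generating series is a product of local series. Both threefolds have four singular fibres, whose complement in $\P^1$ has Euler characteristic $-2$. Including the factor $p$ for $\chi(\O_\sigma)=1$, we obtain
\begin{align*}
\widehat{Z}_{K3\times E}&=p\,L_0^{-2}\,L_1(x_1)L_1(x_2)L_1(x_3)L_1(x_4),\\
\widehat{Z}_{\mathrm{Sch}}&=p\,L_0^{-2}\,L_1(x_1)L_1(x_2)L_2(x_3)L_2(x_4).
\end{align*}

By section \ref{K3_section} and (\ref{genus}), the first series equals $\frac{q_1q_2}{\chi_{10}}\prod_b\theta(x_b,q_1)$. Setting $M_i(x)=L_i(x)/\theta(x,q_i)$, this says
\[
M_1(x_1)M_1(x_2)M_1(x_3)M_1(x_4)=\frac{q_1q_2}{p\,\chi_{10}}\,L_0^2.
\]
The right side does not involve $x_1$, and the factors on the left are units. So $M_1$ is independent of $x$.

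Exchanging $E_1$ and $E_2$ gives the same equation for $M_2$, because $\chi_{10}$ is symmetric in $q_1$ and $q_2$. Thus $M_1^4=M_2^4$. Comparing the parts in curve class zero gives $M_1=M_2$. Therefore
\[
\widehat{Z}_{\mathrm{Sch}}=\frac{q_1q_2}{\chi_{10}}\ \theta(x_1,q_1)\,\theta(x_2,q_1)\,\theta(x_3,q_2)\,\theta(x_4,q_2).
\]
By (\ref{genus}), the coefficient of $p^nq_1^{d_1}q_2^{d_2}x^{r_1+r_2}$ is $a(n,h_1,h_2)$. This completes the proof of theorem \ref{thmB}. \qed

\subsection{Comparison with the Banana Threefold}

We prove corollary \ref{corC}. Put $\psi=p/(1-p)^2$. For $X_{\mathsf{ban}}$ define
\[
\widehat{R}(y,p)=\frac{\sum_{d,n}\uDT_{\sigma+(1,1,d),n}\,y^dp^n}{\sum_{d,n}\uDT_{(0,0,d),n}\,y^dp^n}.
\]
Define $R(y,p)$ in the same way from the weighted invariants.

Leigh's formulas for $\widehat{Z}_{\bullet\sigma+(0,0,\bullet)}$ and $\widehat{Z}_{\bullet\sigma+(1,1,\bullet)}$ in \cite[\S1.2]{Le} give $\widehat{R}=\psi R_0+R_1$, where
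\begin{align*}
R_0={}&(1+y^4)(144\psi^2+24\psi+12)+(y+y^3)(576\psi^2+384\psi+72+12\psi^{-1})\\
&+y^2(864\psi^2+720\psi+264+24\psi^{-1}),\\
R_1={}&(1+y^4)(12\psi+2)+(y+y^3)(288\psi^2+96\psi+44)\\
&+y^2(576\psi^2+600\psi+156+24\psi^{-1}).
\end{align*}
At $y=-1$ we have $R_0=144$ and $R_1=432\psi+72+24\psi^{-1}$. Hence
\begin{equation}\label{unweighted_value}
\widehat{R}(-1,p)=576\psi+72+24\psi^{-1}.
\end{equation}

Suppose the rule holds for all the classes $\sigma+(1,1,d)$. The denominators of $R$ and $\widehat{R}$ are related by $(y,p)\mapsto(-y,-p)$; see \cite{BrBan,Le}. So $R(y,-p)=-\widehat{R}(-y,p)$. In particular $R$ is a polynomial in $y$.

Contracting the twelve curves $C_3$ and smoothing the nodes is a conifold transition from $X_{\mathsf{ban}}$ to a Schoen threefold. The classes $\sigma+(1,1,d)$ are those lying over the class $(\sigma_1+f_1,\sigma_2+f_2)$. We use three results.
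\begin{enumerate}[label=\arabic*)]
\item In each non-zero class, the Gromov-Witten invariants of the smoothing are the sums of those of the resolution over the classes lying above it \cite{LR}.
\item The Gromov-Witten and stable pair partition functions of a Calabi-Yau threefold agree under $-p=e^{iu}$ \cite{Pa}.
\item The stable pair partition function is the Donaldson-Thomas partition function divided by its degree zero part \cite{Bri}.
\end{enumerate}
The Schoen threefold has Euler characteristic zero, so its degree zero part is $1$. It follows that $R(1,p)$ is its Donaldson-Thomas series in the class $(\sigma_1+f_1,\sigma_2+f_2)$.

This series is deformation invariant, so we may compute it on example 2). Theorems \ref{thmA} and \ref{thmB} give
\begin{align*}
-R(1,-p)&=\sum_na(n,1,1)\,p^n\\
&=\psi\Big((2p+20+2p^{-1})^2+216-128(p+p^{-1})+20(p^2+p^{-2})\Big)\\
&=576\psi+48+24\psi^{-1}.
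\end{align*}
This contradicts (\ref{unweighted_value}). \qed

\begin{remark}\label{CM_remark}
The following observation is not used in the proof. The threefold $X_{\mathsf{ban}}$ has six fibres $E\times E$ with $j(E)=1728$. Attaching the graph of $\pm i$ to $\sigma$ gives twelve isolated curves of class $\sigma+(1,1,2)$ with $n=0$. A reduced isolated point has Behrend weight $+1$, whereas the rule assigns this class the sign $-1$. This matches the discrepancy $72-48=2\cdot12$.
\end{remark}

\end{document}
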